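\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{teo}[lm]{Theorem}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}

\numberwithin{equation}{section}

\title[Uniqueness of extremals: a short proof]{A short proof of the uniqueness\\ of Poincar\'e-Sobolev extremals for $q$ close to $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>2$ and let $\Omega$ be a bounded connected open set of class $C^{1,\alpha}$. Brasco and Lindgren proved that the extremals for the embedding of $W^{1,p}_0(\Omega)$ into $L^q(\Omega)$ are all proportional, if $q\ge p$ is close enough to $p$. We give a short and direct proof of this theorem.
\par
We do not linearize the equation. Instead, we estimate the logarithm of the ratio of two extremals, by combining the identity of D\'iaz and Sa\'a with a weighted Poincar\'e inequality. The latter is proved with difference quotients and needs no information on the critical set in the interior of $\Omega$.
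\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $\Omega\subset\mathbb{R}^N$ be a bounded open set and let $1<p<\infty$. We put $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise. For $1\le q<p^*$, the best constant in the Poincar\'e-Sobolev inequality is
\begin{equation}
\label{eq:pq}
\lambda_{p,q}(\Omega)=\min_{u\in W^{1,p}_0(\Omega)}\left\{\int_\Omega |\nabla u|^p\,dx\, :\, \int_\Omega |u|^q\,dx=1\right\}.
\end{equation}
Minimizers exist by Rellich's theorem and are called {\it extremals}. For $q>1$, they are weak solutions of the Lane-Emden equation
\[
-\Delta_p u=\lambda_{p,q}(\Omega)\,|u|^{q-2}\,u\qquad \mbox{in }\Omega.
\]
Extremals come in pairs $\pm u$, and the question is whether there is only one such pair.

\subsection{Previous results}
On connected sets, the answer is positive for $q<p$ by the work of D\'iaz and Sa\'a \cite{DiSa}, and for $q=p$ by that of Anane \cite{An} and Lindqvist \cite{Lq}. For $q>p$ it depends on the geometry. It is positive in a ball \cite{AY}, while for each given $q>p$ it is negative in thin enough spherical shells \cite{Ka,Naz}.

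One can still hope for uniqueness when $\Omega$ is fixed and $q-p$ is small. For $p=2$, a linearization argument giving such a result goes back to Lin \cite[Lemma 3]{Lin}. The case $p>2$ was settled by Brasco and Lindgren \cite{BL}. They show that, if uniqueness failed along a sequence $q_n\searrow p$, the normalized differences of two extremals would converge to a sign-changing first eigenfunction of a linear operator. This operator degenerates like $|\nabla u|^{p-2}$, which is the main difficulty. To overcome it, they prove uniform versions of the estimates of Damascelli and Sciunzi \cite{DS} on Riesz potentials of negative powers of $|\nabla u|$. They then deduce compact weighted embeddings, identify the energy space of the limit operator and prove that its first eigenvalue is simple.

The linearization method was later applied to positive solutions of related equations by Ke \cite{Ke}, and by He and Ke \cite{HK}, who consider anisotropic operators and exponents $p<2$.

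\subsection{Main result}
Our purpose is to give a simpler proof of \cite[Theorem 1.1]{BL}, under the same assumptions.

\begin{teo}[Brasco--Lindgren]
\label{thm:main}
Suppose that $p>2$, $0<\alpha<1$ and that $\Omega\subset\mathbb{R}^N$ is a bounded connected open set of class $C^{1,\alpha}$. Then one can find $\overline q=\overline q(N,p,\Omega)>p$ with the following property: if $p\le q<\overline q$, problem \eqref{eq:pq} has exactly one pair of extremals $\pm u$.
\end{teo}

From the theory of the $p$-Laplacian we take only the global $C^{1,\chi}$ estimate, the strong minimum principle and Hopf's lemma. These are stated in Section \ref{sec:prel}, and they are used in \cite{BL} as well. No result of \cite{BL} or \cite{DS} is needed, nor is the case $q=p$ assumed to be known.

\subsection{Some comments on the proof}
Let $u,v$ be two positive extremals and let $w=(\log (u/v))_+$. Up to exchanging $u$ and $v$, and up to an approximation, the whole argument is the chain
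\begin{equation}
\label{chain}
\frac1C\int_\Omega w^2\,dx\le \int_\Omega u^2\,|\nabla u|^{p-2}\,|\nabla w|^2\,dx\le C\,(q-p)\int_\Omega w^2\,dx,
\end{equation}
with $C$ independent of $q$. For small $q-p$ this forces $u\le v$, and then $u=v$ by the normalization.

The second inequality in \eqref{chain} comes from the classical uniqueness proof for $q\le p$. We use the test functions of \cite{An,DiSa} and keep the convexity remainder, as in \cite{Lq}.

The first inequality is a weighted Poincar\'e inequality. Near the boundary, it follows from Hopf's lemma by testing the equation with $u\,w^2$. Similar tests are used by Tak\'a\v{c} \cite{Ta} to prove weighted embeddings. In the interior, we apply the ordinary $L^1$ Poincar\'e inequality to $w^2$, so that we only have to bound the integral of $w\,|\nabla w|$. This is done by Lemma \ref{lm:key}, which is a Hardy-type inequality for the weight $|\nabla u|^{2-p}$, written in dual form. Thanks to this form, second derivatives of $u$ and negative powers of $|\nabla u|$ never enter the proof. We do not even need to know that the critical set is negligible.

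The principle that a second order estimate and a positive right-hand side together control the degeneracy of $|\nabla u|$ comes from \cite{DS}. The difference quotient computation is the standard one of Bojarski and Iwaniec, see \cite[Chapter 4]{LqN}. The result closest to our Poincar\'e inequality is due to Chen and Hauer \cite{CH}, in their study of the fundamental gap. They obtain an inequality with the same weighted energy, also by combining a Hardy-type estimate with an $L^1$ Poincar\'e inequality, and they pair it with a convexity remainder. Their inequality concerns the case $q=p$ on convex sets, where $u$ is log-concave, so it does not apply here.

\subsection{Plan of the paper}
Section \ref{sec:prel} recalls the classical tools and derives bounds which are uniform in $q$. The weighted Poincar\'e inequality is proved in Section \ref{sec:poincare}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

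\section{Preliminaries}
\label{sec:prel}

\subsection{Notation}
From now on, $p$ and $\Omega$ are as in Theorem \ref{thm:main}. We fix two exponents $p<q_0<r<p^*$, depending only on $N$ and $p$. The letter $C$ stands for positive constants depending only on $N$, $p$ and $\Omega$. We write $t_+=\max\{t,0\}$, and $\mathrm{Lip}_c(\Omega)$ for the space of Lipschitz functions with compact support in $\Omega$.

By using multiples of one fixed function in \eqref{eq:pq}, we see that
\[
\Lambda:=\sup_{p\le q\le q_0}\lambda_{p,q}(\Omega)<\infty.
\]
Let $\mathcal S$ be the set of triples $(q,\lambda,u)\in[p,q_0]\times[0,\Lambda]\times W^{1,p}_0(\Omega)$ such that
\begin{equation}
\label{eq:eq}
-\Delta_p u=\lambda\,u^{q-1}\ \mbox{ weakly in }\Omega,\qquad u\ge 0,\qquad \|u\|_{L^q(\Omega)}=1.
\end{equation}
It contains $(q,\lambda_{p,q}(\Omega),u)$ whenever $p\le q\le q_0$ and $u$ is a non-negative extremal.

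\subsection{Basic tools}
We will use the following three facts.
\begin{itemize}
\item[(A)] {\it Global regularity} \cite[Theorem 1]{Lie}. Let $u\in W^{1,p}_0(\Omega)$ solve $-\Delta_p u=f$, with $|u|,|f|\le M$. Then $\|u\|_{C^{1,\chi}(\overline\Omega)}\le M'$, where $\chi\in(0,1)$ and $M'$ depend only on $N,p,\Omega$ and $M$.
\vskip.1cm
\item[(B)] {\it Minimum principle and Hopf's lemma}. Let $u\in C^1(\overline\Omega)$ satisfy $u\ge 0$, $u\not\equiv0$, $-\Delta_p u\ge 0$ in $\Omega$ and $u=0$ on $\partial\Omega$. Then $u>0$ in $\Omega$ and $\nabla u\ne0$ on $\partial\Omega$. See \cite{Va} for the first assertion. For $C^{1,\alpha}$ sets, the second one is given by \cite[Theorem 1]{MS} and the comparison principle.
\vskip.1cm
\item[(C)] {\it Poincar\'e inequality in $L^1$}. Let $D$ be a smooth bounded connected open set. If $g\in W^{1,1}(D)$ vanishes on a set of measure at least $|D|/2$, then $\|g\|_{L^1(D)}\le C_D\,\|\nabla g\|_{L^1(D)}$. This follows from the usual inequality for $g-\overline g$, where $\overline g$ is the mean of $g$, because $|D|\,|\overline g|\le 2\,\|g-\overline g\|_{L^1(D)}$.
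\end{itemize}
We also need three standard inequalities for vectors $a,b\in\mathbb{R}^N$. With $\mathcal A(a)=|a|^{p-2}\,a$, they read
\begin{gather}
\label{mono}
\langle \mathcal A(a)-\mathcal A(b),a-b\rangle\ge \frac12\,\big(|a|^{p-2}+|b|^{p-2}\big)\,|a-b|^2,\\
\label{lip}
|\mathcal A(a)-\mathcal A(b)|\le (p-1)\,\big(|a|^{p-2}+|b|^{p-2}\big)\,|a-b|,\\
\label{rem}
R(a,b):=|a|^p-|b|^p-p\,\langle \mathcal A(b),a-b\rangle\ge 2^{1-p}\,|a|^{p-2}\,|a-b|^2.
\end{gather}
The two sides of \eqref{mono} differ by $(|a|^{p-2}-|b|^{p-2})(|a|^2-|b|^2)/2\ge0$, and \eqref{lip} is the mean value inequality. For \eqref{rem}, set $b_t=b+t\,(a-b)$. By \eqref{mono},
\[
R(a,b)=p\int_0^1\langle \mathcal A(b_t)-\mathcal A(b),a-b\rangle\,dt\ge \frac p2\,|a-b|^2\int_0^1 t\,\big(|b_t|^{p-2}+|b|^{p-2}\big)\,dt,
\]
and it remains to note that $\max\{|b_t|,|b|\}\ge t\,|a|/2$.

\subsection{Uniform estimates}
The next lemma is a routine consequence of Moser's iteration, (A) and (B). The same tools give the analogous bounds in \cite[Section 2.3]{BL}.

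\begin{lm}
\label{lm:uniform}
There exist $\mu>0$ and a smooth connected open set $D\Subset\Omega$, depending only on $N,p$ and $\Omega$, such that for every $(q,\lambda,u)\in\mathcal S$ we have $u\in C^1(\overline\Omega)$ and
\begin{align}
\label{upper}
0<u\le C\quad\mbox{and}\quad |\nabla u|&\le C&&\mbox{in }\Omega,\\
\label{inside}
\lambda\,u^{q+1}&\ge\mu&&\mbox{in }D,\\
\label{outside}
|\nabla u|^p-\lambda\,u^q&\ge \mu&&\mbox{in }\Omega\setminus D.
\end{align}
\end{lm}

\begin{proof}
For $\beta\ge1$ and $k>0$, let $u_k=\min\{u,k\}$ and $z=u\,u_k^{\beta-1}$. We test \eqref{eq:eq} with $u\,u_k^{p(\beta-1)}$. By H\"older's inequality and the normalization of $u$,
\[
\frac{1}{\beta^{p}}\int_\Omega|\nabla z|^p\,dx\le \int_\Omega u_k^{p(\beta-1)}\,|\nabla u|^p\,dx\le \lambda\int_\Omega u^{q-p}\,z^p\,dx\le \Lambda\,\|z\|_{L^q(\Omega)}^p.
\]
We apply the embedding $W^{1,p}_0(\Omega)\hookrightarrow L^r(\Omega)$ to $z$ and let $k\to\infty$, to find
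\[
\|u\|_{L^{\beta r}(\Omega)}\le (C\,\beta)^{1/\beta}\,\|u\|_{L^{\beta q}(\Omega)}.
\]
Since $r/q\ge r/q_0>1$, iterating with $\beta=(r/q)^j$, $j=0,1,\dots$, gives $u\le C$.

By (A), the functions $u$ are uniformly bounded in $C^{1,\chi}(\overline\Omega)$. The conditions \eqref{eq:eq} are preserved by convergence in $\mathbb{R}^2\times C^1(\overline\Omega)$, so $\mathcal S$ is compact in this space. By (B), we have $u>0$ in $\Omega$, and the continuous function
\[
\mathcal S\times\overline\Omega\ni(q,\lambda,u,x)\mapsto |\nabla u(x)|^p-\lambda\,u(x)^q
\]
is positive on $\mathcal S\times\partial\Omega$. Hence it has a positive lower bound for $x$ outside a fixed compact set $K\subset\Omega$. As $\Omega$ is connected, there is a smooth connected open set $D$ with $K\subset D\Subset\Omega$, and \eqref{outside} follows. Finally, $\lambda=\int_\Omega|\nabla u|^p\,dx>0$. Thus $\lambda\,u(x)^{q+1}$ is positive and continuous on the compact set $\mathcal S\times\overline D$, which gives \eqref{inside} after decreasing $\mu$.
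\end{proof}

\section{A weighted Poincar\'e inequality}
\label{sec:poincare}

In this section we fix $(q,\lambda,u)\in\mathcal S$ and write
\[
\rho=|\nabla u|^{p-2},\qquad f=\lambda\,u^{q-1}.
\]
The point of the following estimate is that the degenerate weight $\rho$ appears only on its right-hand side.

\begin{lm}
\label{lm:key}
For every $\eta\in\mathrm{Lip}_c(\Omega)$ and $\psi\in L^2(\Omega)$, we have
\begin{equation}
\label{key}
\left|\int_\Omega f\,\eta\,\psi\,dx\right|\le C\left(\int_\Omega\big(\eta^2+\rho\,|\nabla\eta|^2\big)\,dx\right)^\frac12\left(\int_\Omega\rho\,\psi^2\,dx\right)^\frac12.
\end{equation}
\end{lm}

\begin{proof}
Both sides are continuous with respect to $\psi\in L^2(\Omega)$, so we may assume that $\psi\in C^\infty_0(\Omega)$. Let $X=\mathcal A(\nabla u)$ and fix $i\in\{1,\dots,N\}$. For $h\neq0$, with $|h|$ smaller than the distance of the supports of $\eta$ and $\psi$ from $\partial\Omega$, we set
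\[
\partial^h g(x)=\frac{g(x+h\,e_i)-g(x)}{h},\qquad \rho_h(x)=\rho(x)+\rho(x+h\,e_i).
\]
By \eqref{upper} and $q>2$, we have $|\partial^h u|+|\partial^h f|\le C$ on the support of $\eta$. By \eqref{mono} and \eqref{lip},
\begin{equation}
\label{quotients}
\langle \partial^hX,\nabla \partial^hu\rangle\ge\frac12\,\rho_h\,|\nabla \partial^hu|^2,\qquad |\partial^hX|\le (p-1)\,\rho_h\,|\nabla \partial^hu|.
\end{equation}
We test the equation $-\operatorname{div}\partial^hX=\partial^hf$ with $\eta^2\,\partial^hu$. In view of \eqref{quotients}, this gives
\[
J_h:=\int_\Omega\rho_h\,\eta^2\,|\nabla \partial^hu|^2\,dx\le C\int_\Omega\eta^2\,dx+C\int_\Omega\rho_h\,|\eta|\,|\nabla \partial^hu|\,|\nabla\eta|\,dx.
\]
By Young's inequality, it follows that
\[
J_h\le C\int_\Omega\big(\eta^2+\rho_h\,|\nabla\eta|^2\big)\,dx.
\]
On the other hand, by \eqref{quotients} and the Cauchy-Schwarz inequality,
\[
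\left|\int_\Omega X_i\,\partial^{-h}(\eta\,\psi)\,dx\right|=\left|\int_\Omega \eta\,\psi\,\partial^hX_i\,dx\right|\le (p-1)\,J_h^\frac12\left(\int_\Omega\rho_h\,\psi^2\,dx\right)^\frac12.
\]
As $h\to0$, we have $\rho_h\to2\,\rho$ locally uniformly, and $\partial^{-h}(\eta\,\psi)\to(\eta\,\psi)_{x_i}$ boundedly and almost everywhere. Therefore $|\int_\Omega X_i\,(\eta\,\psi)_{x_i}\,dx|$ is bounded by the right-hand side of \eqref{key}. We conclude by summing over $i$, since \eqref{eq:eq} gives
\[
\sum_{i=1}^N\int_\Omega X_i\,(\eta\,\psi)_{x_i}\,dx=\int_\Omega f\,\eta\,\psi\,dx.\qedhere
\]
\end{proof}

\begin{prop}
\label{prop:poincare}
Let $D$ be the set of Lemma \ref{lm:uniform}. If $w\in\mathrm{Lip}_c(\Omega)$ is non-negative and $|\{w=0\}\cap D|\ge|D|/2$, then
\[
\int_\Omega w^2\,dx\le C\int_\Omega u^2\,\rho\,|\nabla w|^2\,dx.
\]
\end{prop}

\begin{proof}
Call $I$ the integral on the left and $E$ the one on the right. We apply Lemma \ref{lm:key} with
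\[
\eta=u\,w\qquad\mbox{and}\qquad\psi=u\,|\nabla w|.
\]
Then $\int_\Omega\rho\,\psi^2\,dx=E$, while $\int_\Omega(\eta^2+\rho\,|\nabla\eta|^2)\,dx\le C\,(I+E)$ by \eqref{upper}. Using (C) with $g=w^2$, then \eqref{inside} and then \eqref{key}, we obtain
\begin{equation}
\label{interior}
\int_D w^2\,dx\le C\int_D w\,|\nabla w|\,dx\le C\int_\Omega \lambda\,u^{q+1}\,w\,|\nabla w|\,dx\le C\,\sqrt{(I+E)\,E}.
\end{equation}
Next, we test \eqref{eq:eq} with $u\,w^2$. By the Cauchy-Schwarz inequality and \eqref{upper},
\begin{equation}
\label{boundary}
\int_\Omega\big(|\nabla u|^p-\lambda\,u^q\big)\,w^2\,dx=-2\int_\Omega u\,w\,\langle\mathcal A(\nabla u),\nabla w\rangle\,dx\le C\,\sqrt{I\,E}.
\end{equation}
The factor $|\nabla u|^p-\lambda\,u^q$ is at least $\mu$ in $\Omega\setminus D$ by \eqref{outside}, and at least $-C$ in $D$. Hence
\[
\mu\int_{\Omega\setminus D}w^2\,dx\le C\int_D w^2\,dx+C\,\sqrt{I\,E}.
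\]
Together with \eqref{interior}, this yields
\[
I\le C\,\sqrt{(I+E)\,E}\le \frac{I+E}{2}+\frac{C^2}{2}\,E,
\]
that is, $I\le(1+C^2)\,E$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p\le q\le q_0$ and $\lambda=\lambda_{p,q}(\Omega)$.
\vskip.2cm\noindent
{\it Part 1: reduction to positive extremals.} If $u$ is an extremal, so is $|u|$. By Lemma \ref{lm:uniform}, $|u|$ is positive and of class $C^1$ in $\Omega$. Thus $u/|u|$ belongs to $W^{1,p}_{\rm loc}(\Omega)$ and takes only the values $\pm1$. It is then constant, since $\Omega$ is connected.

So we have to show that two positive extremals $u$ and $v$ coincide. After exchanging them if necessary, we can assume that
\begin{equation}
\label{half}
|\{u\le v\}\cap D|\ge\frac{|D|}{2}.
\end{equation}
\vskip.2cm\noindent
{\it Part 2: the D\'iaz-Sa\'a identity.} For $\delta>0$, we set
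\[
v_\delta=v+\delta,\qquad g_\delta=(u^p-v_\delta^p)_+,\qquad w_\delta=\left(\log\frac{u}{v_\delta}\right)_+.
\]
The functions $g_\delta$ and $w_\delta$ vanish where $u\le\delta$, so they belong to $\mathrm{Lip}_c(\Omega)$. We test the equation for $u$ with $g_\delta/u^{p-1}$, the one for $v$ with $g_\delta/v_\delta^{p-1}$, and subtract. With $a=\nabla u/u$ and $b=\nabla v/v_\delta$, the result is
\[
\int_\Omega\Big[\langle\mathcal A(a)-\mathcal A(b),\nabla g_\delta\rangle-(p-1)\,\big(|a|^p-|b|^p\big)\,g_\delta\Big]\,dx=\lambda\int_\Omega\left(u^{q-p}-\frac{v^{q-1}}{v_\delta^{p-1}}\right)g_\delta\,dx.
\]
Outside the set $\{u>v_\delta\}$, the square bracket and $\nabla w_\delta$ vanish almost everywhere. On this set we have $\nabla g_\delta=p\,(u^p\,a-v_\delta^p\,b)$ and $\nabla w_\delta=a-b$. By collecting the coefficients of $u^p$ and $v_\delta^p$ and using \eqref{rem}, we see that there the square bracket equals
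\begin{equation}
\label{bracket}
u^p\,R(a,b)+v_\delta^p\,R(b,a)\ge u^p\,R(a,b)\ge 2^{1-p}\,u^2\,|\nabla u|^{p-2}\,|\nabla w_\delta|^2.
\end{equation}
By \eqref{half}, Proposition \ref{prop:poincare} applies to $w_\delta$. We thus get
\begin{equation}
\label{almost}
\int_\Omega w_\delta^2\,dx\le C\int_\Omega\left(u^{q-p}-\frac{v^{q-1}}{v_\delta^{p-1}}\right)g_\delta\,dx.
\end{equation}
\vskip.2cm\noindent
{\it Part 3: conclusion.} As $\delta\searrow0$, the functions $w_\delta$ increase to $w=(\log(u/v))_+$, while the integrand on the right of \eqref{almost} stays uniformly bounded. By monotone and dominated convergence,
\[
\int_\Omega w^2\,dx\le C\int_{\{u>v\}}(u^{q-p}-v^{q-p})\,(u^p-v^p)\,dx<\infty.
\]
On $\{u>v\}$ we have $u^s-v^s=u^s\,(1-e^{-s\,w})\le s\,u^s\,w$ for every $s\ge0$. We use this with $s=q-p$ and $s=p$, together with \eqref{upper}. This gives
\[
\int_\Omega w^2\,dx\le C_0\,(q-p)\int_\Omega w^2\,dx,\qquad\mbox{with } C_0=C_0(N,p,\Omega)>0.
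\]
We now define $\overline q=\min\{q_0,\,p+1/C_0\}$. If $p\le q<\overline q$, then $w\equiv0$, that is, $u\le v$ in $\Omega$. Since $u$ and $v$ have the same $L^q$ norm, they coincide.
\end{proof}

\begin{oss}[The case $1<p\le2$]
The theorem also holds in this range, where Lemma \ref{lm:key} is not needed. Lemma \ref{lm:uniform} and its proof are valid for every $p>1$. Proposition \ref{prop:poincare} holds with $E=\int_\Omega u^2\,|\nabla w|^2\,dx$ on the right-hand side. Indeed, $u\ge1/C$ in $D$, so that $\int_D w\,|\nabla w|\,dx\le C\,\sqrt{I\,E}$, and \eqref{boundary} is still true because $|\mathcal A(\nabla u)|\le C$.

It remains to replace \eqref{bracket}. Let $d$ be the distance from $\partial\Omega$. Expanding $v$ at a nearest boundary point, we get $v\ge\mu^{1/p}\,d-C\,d^{1+\chi}$ from (A) and \eqref{outside}. Away from the boundary, $v$ is uniformly positive by the compactness of $\mathcal S$. Thus $u\le C\,d\le C\,v$, and so $|a|+|b|\le C/u$. For $a\ne b$, Taylor's formula now gives
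\[
u^p\,R(a,b)\ge\frac{p\,(p-1)}{2}\,u^p\,(|a|+|b|)^{p-2}\,|a-b|^2\ge\frac1C\,u^2\,|a-b|^2.
\]
The rest of the proof is unchanged.
\end{oss}

\end{document}
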